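# A short proof of Strickland's realisation theorem for quotients of even ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strickland showed that a power operation controls whether a localised regular quotient of an even $E_\infty$ ring can be realised as a homotopy commutative ring. The hard step identifies the commutativity obstruction of $R/x$ with that operation. We prove this identification with one explicit homotopy, which shrinks a disc to its centre, and then deduce the full theorem. The proof also covers generators of negative degree and generators that are zero-divisors.

## 1. Introduction

Let $R$ be a cofibrant commutative $S$-algebra in the sense of [EKMM]. Assume that $R$ is *even*, meaning that $R_*=\pi_*R$ vanishes in odd degrees. Let $\mathcal D$ be the derived category of $R$-modules. A *ring* is an associative unital monoid in $\mathcal D$. For even $d$ there is a classical power operation
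$$\widetilde P\colon R_d\to R_{2d+2}/2,$$
recalled in §2.

Let $U$ be a set of homogeneous elements of $R_*$. Let $I\subset U^{-1}R_*$ be generated by a finite or infinite regular sequence $x_1,x_2,\dots$ of homogeneous elements. Put $A_*=U^{-1}R_*/I$, and use the operation $\widetilde P$ of $U^{-1}R$.

**Theorem.** *Suppose that every $\widetilde P(x_i)$ maps to zero in $A_*/2$. Then there is a commutative ring $A$ with $\pi_*A=A_*$ such that*
$$\operatorname{Ring}(A,B)\longrightarrow \operatorname{Alg}_{R_*}(A_*,B_*)$$
*is a bijection for every even commutative ring $B$ with no $2$-torsion in $B_*$.*

*Conversely, if the $R_*$-algebra $A_*$ is the homotopy of any commutative ring, then $\widetilde P(I)$ maps to zero in $A_*/2$.*

When $A_*$ has no $2$-torsion, such an $A$ is what Strickland calls a *strong realisation*. The hypothesis is vacuous if $2$ is invertible in $A_*$. So the theorem contains both of his general realisation theorems [S, Theorems 2.6 and 2.7]. We also reprove his classification of products on $R/x$ [S, Proposition 3.1].

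### Previous work

Elmendorf, Kriz, Mandell and May [EKMM, Chapter V] constructed $A$ when $2$ is invertible and $A_*$ lies in degrees divisible by $4$. Strickland, inspired by Mironov's results in Baas–Sullivan theory, proved the realisation statement in two cases:

- $2$ is invertible in $A_*$;
- $A_*$ has no $2$-torsion and all $|x_i|\ge0$.

His identification of the commutativity obstruction with $\widetilde P$ occupies [S, §§8–10]. It uses sphere objects indexed on varying universes, an action of a monoid of linear isometries, a factorisation of the twist into two involutions, and obstruction theory on representation spheres of $C_2\times C_2$.

I know of no other proof of this identification in this generality. Angeltveit [A] quotes it. Jeanneret and Wüthrich [JW1, JW2] reinterpret the obstruction through bilinear forms. Hahn and Wilson [HW] construct $E_1$ structures on quotients by arbitrary sequences, which does not address commutativity.

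### What is new

1. **The identification follows from Lemma 1**, whose proof is one homotopy. None of the apparatus just listed is needed. The same lemma proves that products exist.
2. **There is no restriction on degrees.** Strickland states that the restriction is unnecessary, but omits the argument as intricate [S, §2].
3. **The $x_i$ may be zero-divisors in $R_*$**, as later terms of a regular sequence can be. The original argument needs each of them to be a non-zero-divisor; see [JW1, Remark 2.11]. We avoid this by checking the ring axioms only after mapping to $A$.

The cell-by-cell approach and the infinite smash product come from [EKMM] and [S]. The symmetry of the difference sphere and the associativity argument in Proposition 2 appear in [S, §9], and Lemma 3 follows [S, Proposition 3.15]. All of these are proved here, and no result of [S] is assumed.

The proof occupies §§3–4. Section 5 is a separate application to $BP$.

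## 2. Standard background

### Modules

We write $\wedge$ for $\wedge_R$, $\tau$ for the twist, and $[-,-]$ for maps in $\mathcal D$. A *strict* map is a point-set map of modules. We use the following foundations from [EKMM, Chapters III, VII, VIII].

- Modules and strict maps form a closed symmetric monoidal topological category with unit $R$.
- For each $d\in\mathbb Z$ there is a cell module $S^d_R\simeq\Sigma^dR$ with $\pi_n\operatorname{Map}(S_R^d,Y)=Y_{d+n}$. Smash products of these spheres are spheres, and smashing with them preserves weak equivalences.
- The localisation $U^{-1}R$ is a commutative $R$-algebra. Its derived category, with its smash product, is the full subcategory of $\mathcal D$ on which $U$ acts invertibly.

We also use the usual *difference construction*. Suppose $Z$ is obtained from $W$ by attaching one $k$-cell, and $q\colon Z\to Z/W$ is the collapse. Let $g,g'\colon Z\to Y$ be strict maps that agree on $W$. Their restrictions to the cell glue to a sphere, whose class $u\in Y_k$ satisfies $g'-g=uq$ in $\mathcal D$. For fixed $g$, every $u$ arises from some $g'$.

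### The power operation

Let $d$ be even and put $L=S_R^d$ and $K=L\wedge L$. Represent $x\in R_d$ by a strict map $x\colon L\to R$. Let
$$E_n=S^n_+\wedge_{C_2}K,$$
where $C_2$ acts antipodally on $S^n$ and by $\tau$ on $K$. Let $\kappa_n\colon E_n\to E_n/E_{n-1}=\Sigma^nK$ be the collapse. The map $x\wedge x\colon K\to R\wedge R=R$ is invariant under $\tau$, so it defines
$$P_n(x)\colon E_n\to R .$$

The extended power $E_n$ is $R$ smashed with the Thom spectrum of $d(1+\xi)$ over $\mathbb{RP}^n$, where $\xi$ is the tautological line bundle [BMMS, Chapter V]. This virtual bundle is complex, and $R$ is complex orientable because it is even. The Thom isomorphism therefore identifies $E_n$ with $\Sigma^{2d}R\wedge\mathbb{RP}^n_+$, and identifies $\kappa_n$, up to sign, with the collapse onto the top cell.

Under this identification $P_1(x)=x^2$, since $R_{2d+1}=0$. The operation $\widetilde P$ is *defined* by
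$$P_2(x)=x^2+\epsilon\,\widetilde P(x)\ \in\ R^{\mathrm{even}}(\mathbb{RP}^2)=R_*[\epsilon]/(2\epsilon,\epsilon^2),$$
where $\epsilon$ is the class of the collapse $\mathbb{RP}^2\to S^2$. This is the classical operation of [tD, BMMS], and it is the one used in [S].

Consequently, for any module map $\rho\colon R\to M$ with $\rho x=0$ in $\mathcal D$,
$$\rho P_1(x)=0,\qquad \rho P_2(x)=\rho\widetilde P(x)\circ\kappa_2. \tag{1}$$
The top cells of $\mathbb{RP}^1$ and $\mathbb{RP}^2$ are attached with degrees $0$ and $2$. So for $u\in M_{2d+1}$ and $u'\in M_{2d+2}$,
$$u\kappa_1=0\iff u=0,\qquad u'\kappa_2=0\iff u'\in 2M_{2d+2}. \tag{2}$$
The proof of the theorem uses nothing else about power operations.

## 3. Killing one element

Let $x\in R_d$ be any element of even degree. Its cofibre is
$$M=R\cup_x\big([0,\infty]\wedge L\big),$$
where $\infty$ is the basepoint. Write $\rho\colon R\to M$ for the inclusion and $\beta\colon M\to\Sigma L$ for the collapse. The cone is a path of strict maps $\gamma_s\colon L\to M$ with $\gamma_0=\rho x$ and $\gamma_\infty=0$.

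The even part of $M_*$ is $R_*/x$. Smashing with $M$ preserves weak equivalences by the five lemma, so strict smash powers of $M$ compute the derived ones.

Let $X=\operatorname{Map}(K,M)$, so that $\pi_nX=M_{2d+n}$.

**Lemma 1 (shrinking).** *Let $\Theta\colon\mathbb R^n\cup\{\infty\}\to X$ be continuous, with*
$$\Theta(\infty)=0,\qquad \Theta(0)=\rho(x\wedge x),\qquad \Theta(-v)=\Theta(v)\tau .$$
*Then $\rho P_n(x)=[\Theta]\circ\kappa_n$.*

*Proof.* Reparametrise radially, so that $\Theta$ is defined on the closed unit disc and vanishes on its boundary. A strict map $E_n\to M$ is the same as a map $H\colon S^n\to X$ with $H(-w)=H(w)\tau$. The formula
$$H_r(v,t)=\Theta(rv),\qquad (v,t)\in S^n\subset\mathbb R^n\times\mathbb R,\quad 0\le r\le1,$$
defines a homotopy through such maps. The map $H_0$ is constant at $\rho(x\wedge x)$, so it is $\rho P_n(x)$. The map $H_1$ vanishes on the equator and is $\Theta$ on the upper hemisphere, so it is $[\Theta]\circ\kappa_n$. ∎

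Let $W_n\subset M^{\wedge n}$ be the union of the $n$ copies of $M^{\wedge(n-1)}$ obtained by inserting $\rho$ in one position. Since $\wedge$ preserves pushouts in each variable, $M^{\wedge n}$ is obtained from $W_n$ by attaching the single cell
$$(s_1,\dots,s_n)\longmapsto\gamma_{s_1}\wedge\dots\wedge\gamma_{s_n}.$$
This cell has dimension $n(d+1)$, and the collapse onto it is $q_n=\beta^{\wedge n}$. The twist on the square of the odd sphere $\Sigma L$ has degree $-1$, so
$$q_2\tau=-q_2\quad\text{in }\mathcal D. \tag{3}$$

A *strict product* is a strict map $\phi\colon M\wedge M\to M$ extending the fold map $W_2=M\cup_RM\to M$. In other words, $\rho$ is a strict two-sided unit for $\phi$.

**Proposition 2.**

(a) *Strict products exist.*

(b) *Every strict product satisfies $\phi\tau-\phi=c\,q_2$ for some $c\in M_{2d+2}$ with $c\equiv\rho\widetilde P(x)\pmod 2$. Every $c$ satisfying this congruence occurs for some $\phi$.*

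(c) *Every strict product satisfies $\phi(\phi\wedge1)-\phi(1\wedge\phi)=a\,q_3$ for some $a$ in the odd-degree group $M_{3d+3}$.*

*Proof.* (a) On the boundary of the top cell of $M\wedge M$, the fold map is the loop $\theta\colon\mathbb R\cup\{\infty\}\to X$ given by
$$\theta(s)=\gamma_s\wedge x,\qquad \theta(-s)=x\wedge\gamma_s\qquad(s\ge0).$$
This loop satisfies the hypotheses of Lemma 1. By (1), $[\theta]\kappa_1=\rho P_1(x)=0$. By (2), $[\theta]=0$. So the fold map extends over the cell.

(b) Parametrise the top cell by the first quadrant of $\mathbb C$, together with $\infty$, writing $e(s+it)=\gamma_s\wedge\gamma_t$. Naturality of the twist gives $\tau e(z)=e(i\bar z)\tau$.

The maps $\phi$ and $\phi\tau$ agree on $W_2$, so they have a difference class $c$. Squaring identifies the quadrant with the upper half-plane. Thus $c$ is represented, up to sign, by the map $\Theta\colon\mathbb C\cup\{\infty\}\to X$ with
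$$\Theta(z^2)=\phi\,e(z),\qquad \Theta(\bar z^2)=\phi\tau\,e(z).$$
We have $\Theta(0)=\rho(x\wedge x)$ and
$$\Theta(\bar z^2)=\phi\,e(i\bar z)\,\tau=\Theta(-\bar z^2)\,\tau .$$
Hence $\Theta(-w)=\Theta(w)\tau$ for all $w$. Lemma 1 and (1) give
$$\pm c\,\kappa_2=\rho P_2(x)=\rho\widetilde P(x)\,\kappa_2,$$
and (2) gives the congruence.

By the difference construction, we can replace $\phi$ by a strict product representing $\phi+uq_2$, for any $u\in M_{2d+2}$. By (3), this replaces $c$ by $c-2u$.

(c) Both maps restrict to $\phi$ on each of the three copies of $M\wedge M$ in $W_3$. Apply the difference construction. ∎

### Maps out of $M$

Say that $x$ *kills* a module $B$ if $x\wedge1\colon L\wedge B\to B$ is zero in $\mathcal D$. This holds whenever $B$ has a unital multiplication and $x$ maps to zero in $B_*$. In particular, $x$ kills $M$.

If $x$ kills $B$, then for every $Y$ the cofibre sequence defining $M$ gives a short exact sequence
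$$0\to[Y\wedge\Sigma L,B]\xrightarrow{(1\wedge\beta)^*}[Y\wedge M,B]\xrightarrow{(1\wedge\rho)^*}[Y,B]\to0. \tag{4}$$

Suppose that $B$ is also even. Taking $Y=R$ shows that each map $R\to B$ extends uniquely over $M$. Moreover:

$(*)$ *A map $M\wedge M\to B$ that vanishes on $R$ equals $uq_2$ for a unique $u\in B_{2d+2}$.*

Indeed, $W_2/R$ is a wedge of two odd spheres. So such a map vanishes on $W_2$, and hence factors through $q_2$. Uniqueness follows by applying (4) to each factor of $q_2=\beta\wedge\beta$.

**Lemma 3.** *Let $B$ be an even commutative ring in which $x$ maps to zero, and let $f\colon M\to B$ be the unique extension of the unit. Let $\phi$ and $c$ be as in Proposition 2(b). Then*
$$\mu_B(f\wedge f)-f\phi=uq_2\quad\text{for some $u$ with}\quad 2u=fc .$$
*In particular, $\widetilde P(x)$ maps to zero in $B_*/2$.*

*Proof.* The element $u$ exists by $(*)$. Precompose the equation with $1-\tau$. Commutativity of $B$ and (3) give $fc\,q_2=2u\,q_2$. Now use the uniqueness in $(*)$. ∎

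The next statement is [S, Proposition 3.1], now in all degrees.

**Corollary 4.** *Suppose $x$ is not a zero-divisor. The maps $M\wedge M\to M$ in $\mathcal D$ that extend $\rho$ form a torsor under $M_{2d+2}$, and all of them are unital and associative. A commutative one exists if and only if $\widetilde P(x)\equiv0\pmod{2,x}$. In that case the commutative ones form a torsor under $\{u\in M_{2d+2}:2u=0\}$.*

*Proof.* Here $M$ is even. Fix a strict product $\phi$. By $(*)$, each such map is uniquely of the form $\phi+uq_2$, so it is represented by a strict product. It is associative by Proposition 2(c). By (3) and $(*)$, it is commutative exactly when $2u=c$. Now apply Proposition 2(b). ∎

## 4. Proof of the theorem

If $U$ is not invertible in $B_*$, both sets in the theorem are empty. So we may replace $R$ by $U^{-1}R$ and assume $A_*=R_*/I$. The converse assertion is then the last sentence of Lemma 3, applied to each homogeneous $x\in I$.

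Now assume that each $\widetilde P(x_i)$ maps to zero in $A_*/2$, so that it has a representative $c_i\in I$. Let $M_i$ be the cofibre of $x_i$. By Proposition 2, choose a strict product $\phi_i$ on $M_i$ with $\phi_i\tau-\phi_i=\rho c_i\,q_2$.

**The module.** Put $A(n)=M_1\wedge\dots\wedge M_n$. Let $A$ be the telescope of the $A(n)$ along the unit maps, or the last $A(n)$ if the sequence is finite. Write
$$j_n\colon A(n)\to A,\qquad \iota_i\colon M_i\to A$$
for the canonical maps. Regularity gives $\pi_*A(n)=R_*/(x_1,\dots,x_n)$ by induction, so $\pi_*A=A_*$. Each $x_i$ kills $A$, because $M_i$ is a smash factor of $A$.

If every $x_i$ kills a module $B$, then the graded tower $[A(n)^{\wedge r},B]_*$ has surjective transition maps, by (4). The Milnor sequence gives
$$[A^{\wedge r},B]=\lim_n\,[A(n)^{\wedge r},B]. \tag{5}$$

**The product.** Multiply in $A(n)$ factor by factor, using the $\phi_i$. These multiplications are unital and compatible. By (5), they define a unital multiplication $\mu$ on $A$ for which each $j_n$ is multiplicative.

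Let $\mu^{(n)}$ denote the $n$-fold product, bracketed from the left. Unitality of the $\phi_i$ gives
$$j_n=\mu^{(n)}(\iota_1\wedge\dots\wedge\iota_n). \tag{6}$$
So, for any maps $g_i\colon Y_i\to M_i$, the composite $j_n(g_1\wedge\dots\wedge g_n)$ depends only on the maps $\iota_ig_i$.

Since $A$ is even and $c_i\in I$, Proposition 2 gives
$$\iota_i\phi_i(\phi_i\wedge1)=\iota_i\phi_i(1\wedge\phi_i),\qquad \iota_i\phi_i\tau=\iota_i\phi_i .$$
Therefore
$$j_n\circ\bigwedge_{i\le n}\phi_i(\phi_i\wedge1)=j_n\circ\bigwedge_{i\le n}\phi_i(1\wedge\phi_i),\qquad j_n\circ\bigwedge_{i\le n}\phi_i\tau=j_n\circ\bigwedge_{i\le n}\phi_i .$$
After shuffling factors, these are the associative and commutative laws for $\mu$, restricted to $A(n)^{\wedge3}$ and $A(n)^{\wedge2}$. By (5), $A$ is a commutative ring.

**The universal property.** Let $B$ be an even commutative ring with no $2$-torsion in $B_*$. If $I$ does not map to zero in $B_*$, both sets in the theorem are empty. Otherwise there is exactly one algebra map $A_*\to B_*$, and we must find exactly one ring map $A\to B$.

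Let $f_i\colon M_i\to B$ be the unique unital map. Since $c_i\in I$, the element $u$ of Lemma 3 satisfies $2u=0$. So $u=0$ and $f_i$ is multiplicative.

As $B$ is commutative and associative, the maps
$$\mu_B^{(n)}(f_1\wedge\dots\wedge f_n)\colon A(n)\to B$$
are unital, multiplicative and compatible. By (5) with $r=1,2$, they define a ring map $f\colon A\to B$.

Any ring map $f'\colon A\to B$ satisfies $f'\iota_i=f_i$, by uniqueness of $f_i$. Then $f'j_n=fj_n$ by (6), and $f'=f$ by (5). This proves the theorem. ∎

## 5. Application: $BP$ at the prime $2$

To illustrate the theorem, we verify its hypothesis in Strickland's principal example. The calculation is a condensed form of the one in [S, §§5–6].

Take $R=MU_{(2)}$. We use these classical facts from [R, Appendix 2].

- The ring $BP_*=\mathbb Z_{(2)}[v_1,v_2,\dots]$ is $R_*/I$, where $I$ is generated by part of a set of polynomial generators.
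- Its formal group law $F$ is the universal $2$-typical one. A law $G$ is $2$-typical if $\sum^G_{0\le i<\ell}\zeta^it=0$ for each odd prime $\ell$, where $\zeta$ is a formally adjoined primitive $\ell$th root of unity.
- We have $\log_F t=\sum_j m_jt^{2^j}$, and Hazewinkel's generators satisfy $2m_n=\sum_{i<n}m_iv_{n-i}^{2^i}$.

Put $\lambda=\log_F'$ and $h(t)=t\lambda(t)$. The Hazewinkel recursion gives
$$t+_F(-t)=\sum\nolimits^F_{k\ge1}v_kt^{2^k},\qquad h(t)\equiv\sum_{j\ge0}v_1^{2^j-1}t^{2^j}\pmod 2. \tag{7}$$

We also use the classical properties of $P=P_2$ on the even-degree cobordism of spaces [tD, Q]. It is natural and multiplicative, and it is additive modulo $[2]_F(\epsilon)/\epsilon$. It sends the Euler class $t$ of a line bundle to $g(t)=t(t+_F\epsilon)$.

**Proposition 5.** *The ring $BP_*$ is strongly realisable over $MU_{(2)}$. If $p_k\in BP_*/2$ is the image of $\widetilde P$ of a lift of $v_k$, then for $n\ge1$,*
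$$\sum_{j=0}^{n-1}(v_1v_{n-j})^{2^{j+1}-2}\,p_{n-j}=\sum_{j=0}^{n-1}v_1^{2^j-1}v_{n+1-j}^{2^j}.$$

*Proof.* Let $T=BP_*[\epsilon]/(\epsilon^2,\,2-v_1\epsilon)$. The second relation is $[2]_F(\epsilon)/\epsilon$. Both $T/\epsilon$ and $\epsilon T$ are copies of $BP_*/2$.

The operation $P$ induces a ring map $\bar P\colon R_*\to T$, which classifies a formal group law $G$. Applying $P$ to the Euler class of a tensor product of line bundles shows that $g$ is a homomorphism $F\to G$ over $T$.

Modulo $\epsilon$, the coefficients of $G$ are the squares of those of $F$. Also $\partial_2F(t,0)=1/\lambda(t)$. First-order Taylor expansion therefore gives
$$a^2+\epsilon b=a^2+_G\epsilon b\lambda(a)^2,\qquad \epsilon b+_G\epsilon b'=\epsilon(b+b'). \tag{8}$$
In particular,
$$g(t)=t^2+\epsilon t/\lambda(t)=t^2+_G\epsilon h(t).$$

Apply $g$ to the identity $\sum^F_i\zeta^it=0$. By (7), $\epsilon\sum_ih(\zeta^it)=0$, so $\sum^G_i\zeta^{2i}t^2=0$. Squaring permutes the $\zeta^i$, so $G$ is $2$-typical and $\bar P$ factors through $BP_*$. For $x\in I$ we get $0=\bar P(x)=\epsilon\widetilde P(x)$ in $T$. Hence $\widetilde P(x)$ vanishes in $BP_*/2$, and the theorem applies.

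For the formula, put $V=\sum^G_kv_k^2t^{2^{k+1}}$. Applying $g$ to the first identity in (7) gives
$$t^2+_Gt^2=V+_G\epsilon\sum_kh(v_kt^{2^k}).$$
Instead apply $\bar P$ to the coefficients of that identity, substitute $t^2$ for $t$, and use (8). This gives
$$t^2+_G(-t^2)=V+_G\epsilon\sum_kp_kt^{2^{k+1}}\lambda(v_kt^{2^k})^2 .$$
Finally, $-t^2=t^2+\epsilon v_1t^2=t^2+_G\epsilon v_1h(t)^2$. Comparing the two displays, we obtain in $(BP_*/2)[[t]]$
$$\sum_kp_kt^{2^{k+1}}\lambda(v_kt^{2^k})^2=v_1h(t)^2+\sum_kh(v_kt^{2^k}).$$
Take the coefficient of $t^{2^{n+1}}$ using (7). The two terms $v_1^{2^{n+1}-1}$ on the right cancel, leaving the stated formula. ∎

For example, $p_1=v_2$ and $p_2=v_3+v_1v_2^2+v_1^4v_2$, in agreement with [S, §6]. We do not revisit the other individual examples treated in [S].

## References

[A] V. Angeltveit, *Topological Hochschild homology and cohomology of $A_\infty$ ring spectra*, Geom. Topol. 12 (2008); arXiv:math/0612164.

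[BMMS] R. Bruner, J. P. May, J. McClure and M. Steinberger, *$H_\infty$ Ring Spectra and their Applications*, Lecture Notes in Math. 1176, Springer, 1986.

[EKMM] A. Elmendorf, I. Kriz, M. Mandell and J. P. May, *Rings, Modules, and Algebras in Stable Homotopy Theory*, Math. Surveys Monogr. 47, AMS, 1997.

[HW] J. Hahn and D. Wilson, *Quotients of even rings*, arXiv:1809.04723.

[JW1] A. Jeanneret and S. Wüthrich, *Clifford algebras from quotient ring spectra*, arXiv:1004.0954.

[JW2] A. Jeanneret and S. Wüthrich, *Quadratic forms classify products on quotient ring spectra*, arXiv:1004.0964.

[Q] D. Quillen, *Elementary proofs of some results of cobordism theory using Steenrod operations*, Adv. Math. 7 (1971), 29–56.

[R] D. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, Academic Press, 1986.

[S] N. P. Strickland, *Products on $MU$-modules*, Trans. Amer. Math. Soc. 351 (1999), 2569–2606; arXiv:math/0011122.

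[tD] T. tom Dieck, *Steenrod-Operationen in Kobordismen-Theorien*, Math. Z. 107 (1968), 380–401.
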